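\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\D{\mathbb D}
\def\calO{\mathcal O}
\def\ssminus{\smallsetminus}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\relint}{relint}

\begin{document}

\title[A short proof of the Ishida--Karshon theorem]
{A short proof of the Ishida--Karshon theorem
on torus actions with fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that a compact connected complex $n$-manifold
is a smooth toric variety if it carries a faithful holomorphic action
of the compact $n$-torus with a fixed point. The main step is an induction
on $n$, based on the fact that $(\C^*)^n$ has only one end when $n \geq 2$.
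\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let us first fix notation and state what we need about toric varieties.

Write $T = (S^1)^n$ and $G = (\C^*)^n$, where $n \geq 1$.
For $g \in G$ and $\alpha = (a_1,\ldots,a_n) \in \Z^n$, put
$g^\alpha = g_1^{a_1} \cdots g_n^{a_n}$.
For a finite subset $A$ of $\R^n$, let $\pos(A)$ be the cone of
non-negative linear combinations of its elements, with
$\pos(\emptyset) = \{0\}$. When $A$ is a subset of a basis of $\Z^n$,
this cone is called \emph{unimodular}. Its faces are then the cones
$\pos(B)$ with $B \subseteq A$, and we can recover $A$ as the set of
primitive lattice vectors on its edges.
A \emph{unimodular fan} is a finite collection of unimodular cones,
closed under taking faces, in which any two cones meet in a face of both.

A unimodular fan $\Delta$ determines a smooth toric variety $M_\Delta$.
We use only the following features of its construction
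(see \cite[\S\S 1.2, 3.0, 3.1]{cox}).
\begin{enumerate}
\item[(a)]
$M_\Delta$ is a Hausdorff complex manifold that contains $G$ as a dense
open subset, and multiplication in $G$ extends to a holomorphic
$G$-action on $M_\Delta$.
\item[(b)]
Let $\sigma = \pos(\lambda_1,\ldots,\lambda_n) \in \Delta$, where
$\lambda_1,\ldots,\lambda_n$ is a basis of $\Z^n$ with dual basis
$\alpha_1,\ldots,\alpha_n$. Then
$g \mapsto (g^{\alpha_1},\ldots,g^{\alpha_n})$ extends to a biholomorphism
from an open subset $U_\sigma \supset G$ of $M_\Delta$ onto $\C^n$.
\item[(c)]
If each cone of $\Delta$ is a face of an $n$ dimensional cone of $\Delta$,
then these sets $U_\sigma$ cover $M_\Delta$.
\end{enumerate}

Our purpose is to simplify the proof of the following theorem of
Ishida and Karshon \cite[Theorem~1]{ishida-karshon}.

\begin{Theorem} \label{main-theorem}
Suppose that $T = (S^1)^n$ acts faithfully, by biholomorphisms, and with
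at least one fixed point, on a compact connected complex manifold $M$ of
complex dimension $n$. Then $M$ is $T$-equivariantly biholomorphic to
$M_\Delta$ for some unimodular fan $\Delta$.
\end{Theorem}

\begin{Remark}\
\begin{enumerate}
\item
Each fixed point has an invariant neighbourhood isomorphic to $\C^n$,
and the difficulty is to show that the union $X$ of these charts is all
of $M$. Ishida and Karshon do this through the fan. They identify $X$ with
a toric variety, prove that intersections of its characteristic
submanifolds are connected, classify compact Riemann surfaces with a circle
action and a fixed point, and deduce that each cone of codimension one
lies in two maximal cones. From this they prove that the fan is complete,
and they conclude by the compactness criterion for toric varieties.
Ishida's classification of maximal torus actions \cite{ishida},
which generalizes the theorem, uses similar arguments.

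We prove $X = M$ directly, before any fan is defined. Let $D$ be the
complement of the open $G$-orbit. If $n=1$, then $D$ consists of fixed
points. If $n \geq 2$, then $D$ is connected, and its open subset
$D \cap X$ is compact by induction. In both cases $D \subseteq X$.
This argument, given in Section~\ref{sec:cover}, removes the need for the
connectedness of intersections, the classification in dimension one, the
completeness of the fan, and the compactness criterion.

\item
The other steps are not new. The construction of the charts and of the
open orbit, the use of limits of curves to separate cones, and the final
gluing are condensed versions of arguments in \cite{ishida-karshon}.
We prove them here, so no result of that paper is assumed.

\item
Induction through characteristic submanifolds was used by Ishida and
Masuda \cite{ishida-masuda} to show that $M$ has Todd genus one if its
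odd-degree cohomology vanishes. Their induction concerns multi-fans, and
its two dimensional case rests on theorems of Orlik--Raymond, Kodaira,
and Donaldson.

\item
Studying the complement of an open orbit through the ends of that orbit is
a classical device for almost homogeneous manifolds; see \cite{borel} for
ends of homogeneous spaces and \cite{huckleberry-snow} for the almost
homogeneous setting. Lemma~\ref{lemm:connected} is also an elementary case
of the connectedness of the boundary of a relatively compact Stein domain
in dimension at least two; see \cite{andrist}.
\end{enumerate}
\end{Remark}

\section{Complexifying the action}
\label{sec:complexify}

From now on, $M$ and the $T$-action are as in Theorem~\ref{main-theorem},
and $F$ denotes the set of fixed points.

The coordinate circles of $T$ are generated by commuting holomorphic
vector fields $\xi_1,\ldots,\xi_n$, which we view as sections of
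$T^{1,0}M$. As $M$ is compact, their flows exist for all complex times
and define a holomorphic action of $\C^n$. In this action a real vector $w$
acts as the element $(e^{2\pi\sqrt{-1}\,w_j})_j$ of $T$. So $\Z^n$ acts
trivially, and we obtain a holomorphic action of $G \cong \C^n/\Z^n$
that extends the action of $T$.

We will use the following form of the identity theorem.
\begin{enumerate}
\item[$(*)$]
Let $\Omega$ be a connected open subset of $G$ that contains $T$.
Two holomorphic maps $\Omega \to M$ that agree on $T$ are equal.
\end{enumerate}
Indeed, in the coordinates $w$ the inclusion $T \subset G$ becomes
$\R^n \subset \C^n$, so the two maps have the same Taylor series at the
identity element. In particular, the holomorphic extension of the action
to $G$ is unique.

\section{Charts at fixed points}
\label{sec:charts}

We start with the classical linearization lemma of H.~Cartan and Bochner.

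\begin{Lemma} \label{lemm:linear}
Let $K$ be a closed subgroup of $T$ that fixes a point $x$. Then some
$K$-invariant open neighbourhood of $x$ is $K$-equivariantly biholomorphic
to an open neighbourhood of $0$ in $T_xM$, with $x$ corresponding to $0$.
Hence the connected components of the fixed point set $M^K$ are compact
complex submanifolds.
\end{Lemma}

\begin{proof}
Since $K$ is compact, $x$ has arbitrarily small $K$-invariant open
neighbourhoods. On one of them, choose a holomorphic map $f$ to $T_xM$
with $f(x)=0$ and $df_x = \mathrm{id}$. Its average
$y \mapsto \int_K k^{-1} \cdot f(k \cdot y)\, dk$ has the same properties
and is equivariant. On a smaller invariant neighbourhood, the average is
a biholomorphism onto an open set. In this chart, the closed set $M^K$
is cut out by linear equations.
\end{proof}

For $p \in F$, let $\alpha_{p,1},\ldots,\alpha_{p,n} \in \Z^n$ be the
weights of $T$ on $T_pM$.

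\begin{Lemma} \label{lemm:chart}
For each $p \in F$, these weights form a basis of $\Z^n$. Moreover, $p$ has
a $G$-invariant open neighbourhood $V_p$ with a biholomorphism
$z_p = (z_{p,1},\ldots,z_{p,n}) \colon V_p \to \C^n$ such that
$z_p(p) = 0$ and
$$ z_{p,i}(g \cdot x) = g^{\alpha_{p,i}} \, z_{p,i}(x)
   \qquad \text{for all $g \in G$ and $x \in V_p$.} $$
\end{Lemma}

\begin{proof}
Put $\rho(g) = (g^{\alpha_{p,1}},\ldots,g^{\alpha_{p,n}})$, and let $\D^n$
be the open unit polydisc. After we diagonalize the action on $T_pM$ and
rescale, Lemma~\ref{lemm:linear} gives a holomorphic open embedding
$\psi \colon \D^n \to M$ with $\psi(0)=p$ and
$\psi(\rho(t)z) = t \cdot \psi(z)$ for $t \in T$, where vectors are
multiplied coordinatewise. If $t \in T$ and $\rho(t)=1$, then $t$ acts
trivially on an open set, hence on $M$, and so $t=1$. Thus
$\rho \colon T \to T$ is injective, and is therefore an automorphism.
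This means that the weights form a basis. Reparametrizing $G$ by $\rho$,
we may assume that $\rho$ is the identity.

For $z \in \D^n$, the set $\{ g \in G \mid gz \in \D^n \}$ is a product of
punctured discs and punctured planes, and it contains $T$. By $(*)$,
$$ \psi(gz) = g \cdot \psi(z)
   \qquad \text{whenever $z$ and $gz$ lie in $\D^n$.} $$
So the formula $\Psi(gz) := g \cdot \psi(z)$, for $g \in G$ and
$z \in \D^n$, gives a well defined $G$-equivariant map
$\Psi \colon \C^n \to M$. On the polydisc $g\D^n$ it is the holomorphic
open embedding $g \circ \psi \circ g^{-1}$. Any two points of $\C^n$ lie
in one such polydisc, so $\Psi$ is itself a holomorphic open embedding.
Take $V_p = \Psi(\C^n)$ and $z_p = \Psi^{-1}$.
\end{proof}

As $p$ is the only fixed point in $V_p$, the compact set $F$ is finite.

Let $D \subseteq M$ be the zero set of
$\xi_1 \wedge \dots \wedge \xi_n$, and let $\calO = M \ssminus D$.
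Both sets are $G$-invariant, because $G$ preserves each $\xi_j$.

\begin{Lemma} \label{lemm:orbit}
The set $\calO$ is dense in $M$, and for every $p \in F$ we have
$$ \calO = \{ x \in V_p \mid z_{p,1}(x) \cdots z_{p,n}(x) \neq 0 \}. $$
In particular, for $q \in \calO$ the map $g \mapsto g \cdot q$ is a
biholomorphism $G \to \calO$.
\end{Lemma}

\begin{proof}
In the coordinates $z = z_p$, the section
$\xi_1 \wedge \dots \wedge \xi_n$ is a nonzero constant multiple of
$z_1 \cdots z_n \, \partial_{z_1} \wedge \dots \wedge \partial_{z_n}$.
So the right hand side is $\calO \cap V_p$, and it is nonempty.
Since $F \neq \emptyset$, it follows that $D$ is a proper analytic subset
of the connected manifold $M$. Hence its complement $\calO$ is dense and
connected \cite[Chapter~I, \S C]{gunning-rossi}. Every orbit in $\calO$ is
open, because the $\xi_j$ span the tangent spaces there. So $\calO$ is a
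single orbit. It meets the invariant set $V_p$, and so it lies in $V_p$.
\end{proof}

\section{Covering $M$ by the charts}
\label{sec:cover}

We keep the notation of Section~\ref{sec:charts} and consider the
$G$-invariant open set
$$ X := \bigcup_{p \in F} V_p. $$

\begin{Lemma} \label{lemm:connected}
If $n \geq 2$, then $D$ is connected.
\end{Lemma}

\begin{proof}
Identify $\calO \cong G$ with $T \times \R^n$. For $r > 0$, split it into
$$ B_r = T \times \{ v \mid \|v\| < r \}
   \quad \text{and} \quad
   E_r = T \times \{ v \mid \|v\| \geq r \}. $$
Since $n \geq 2$, the set $E_r$ is connected. Since $\calO$ is dense in $M$,
and the open set $B_r$ lies in a compact subset of $\calO$, the closure of
$E_r$ in $M$ is $E_r \cup D$. Thus $D = \bigcap_{r>0} \overline{E_r}$
is a nested intersection of compact connected sets in a Hausdorff space,
and so it is connected.
\end{proof}

\begin{Lemma} \label{lemm:cover}
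The only $G$-invariant open subset of $M$ that contains $F$ is $M$ itself.
In particular, $X = M$.
\end{Lemma}

\begin{proof}
We use induction on $n$, over all manifolds and actions that satisfy the
hypotheses of Theorem~\ref{main-theorem}. Every orbit in $V_p$ has $p$ in
its closure, so an invariant open set that contains $F$ contains $X$.
Also, $\calO \subseteq X$. So it suffices to prove that $D \subseteq X$.

If $n = 1$, then $D$ is the zero set of $\xi_1$, and so $D = F \subseteq X$.

Let $n \geq 2$. Fix $p \in F$ and $i \in \{1,\ldots,n\}$. Since the weights
at $p$ form a basis, we have $T = S \times T'$, where
\begin{align*}
 S  &= \{ t \in T \mid t^{\alpha_{p,j}} = 1 \text{ for all } j \neq i \}
       \cong S^1, \\
 T' &= \{ t \in T \mid t^{\alpha_{p,i}} = 1 \} \cong (S^1)^{n-1}.
\end{align*}
The fixed point set of $S$ in $V_p$ is the hyperplane
$H_{p,i} = \{ z_{p,i} = 0 \}$. Let $N_{p,i}$ be the connected component of
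$M^S$ that contains $H_{p,i}$. By Lemma~\ref{lemm:linear}, it is a compact
connected complex manifold of dimension $n-1$. It is $G$-invariant,
because $G$ is connected and commutes with $S$. The torus $T'$ fixes $p$
and acts faithfully on $H_{p,i}$, hence on $N_{p,i}$.
So the induction hypothesis applies to the $T'$-action on $N_{p,i}$,
whose complexification is the action of the subgroup
$G' = \{ g \in G \mid g^{\alpha_{p,i}} = 1 \}$.

A point of $N_{p,i}$ that is fixed by $T'$ is fixed by $S \times T' = T$,
and so it lies in $X$. Thus $X \cap N_{p,i}$ is a $G'$-invariant open subset
of $N_{p,i}$ that contains all its $T'$-fixed points. By induction,
$N_{p,i} \subseteq X$.

We also have $N_{p,i} \subseteq D$, because $S$ acts freely on $\calO$.
Conversely, by Lemma~\ref{lemm:orbit}, each point of $D \cap X$ lies in one
of the hyperplanes $H_{p,i}$. Therefore
$$ D \cap X = \bigcup_{p \in F} \ \bigcup_{i=1}^n N_{p,i}. $$
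The left hand side is open in $D$. The right hand side is nonempty and,
as $F$ is finite, compact. By Lemma~\ref{lemm:connected}, $D \cap X = D$.
\end{proof}

\section{Reading off the fan}
\label{sec:fan}

Fix $q \in \calO$, and rescale the coordinates on each $V_p$ so that
$z_p(q) = (1,\ldots,1)$. Then
\begin{equation} \label{eq:coordinates}
 z_p(g \cdot q) = (g^{\alpha_{p,1}},\ldots,g^{\alpha_{p,n}})
 \qquad \text{for all } g \in G.
\end{equation}
Let $\Lambda_p = \{ \lambda_{p,1},\ldots,\lambda_{p,n} \}$ be the basis of
$\Z^n$ dual to the weights at $p$, and let
$$ \Delta := \{ \pos(A) \mid A \subseteq \Lambda_p
   \text{ for some } p \in F \}. $$

\begin{Lemma} \label{lemm:fan}
The collection $\Delta$ is a unimodular fan.
\end{Lemma}

\begin{proof}
Only the condition on intersections needs proof. For $v \in \R^n$,
consider the curve $c_v(r) = (e^{-rv_1},\ldots,e^{-rv_n}) \cdot q$ in
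$\calO$. By \eqref{eq:coordinates}, if $v = \sum_i a_i \lambda_{p,i}$, then
$z_p(c_v(r)) = (e^{-ra_1},\ldots,e^{-ra_n})$.
For $A \subseteq \Lambda_p$, let $x_{p,A}$ be the point of $V_p$ whose
$i$th coordinate is $0$ if $\lambda_{p,i} \in A$ and is $1$ otherwise.
The relative interior of $\pos(A)$ is then
\begin{equation} \label{eq:limit}
 \relint \pos(A) =
 \{ v \in \R^n \mid c_v(r) \to x_{p,A} \text{ in $M$ as } r \to \infty \}.
\end{equation}

Now let $A \subseteq \Lambda_p$ and $A' \subseteq \Lambda_{p'}$, and let
$v \in \pos(A) \cap \pos(A')$. Choose $B \subseteq A$ and
$B' \subseteq A'$ such that $v$ lies in the relative interiors of
$\pos(B)$ and of $\pos(B')$. Then $c_v$ converges both to $x_{p,B}$ and to
$x_{p',B'}$, so these points are equal. By \eqref{eq:limit}, the cones
$\pos(B)$ and $\pos(B')$ have the same relative interior. So they are
equal, and $B = B' \subseteq A \cap A'$. This shows that
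$\pos(A) \cap \pos(A') = \pos(A \cap A')$, which is a face of both cones.
\end{proof}

\section{Isomorphism of $M$ with the toric variety}
\label{sec:isomorphism}

It remains to match the charts of $M$ with those of $M_\Delta$.

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
Let $q$ and $\Delta$ be as in Section~\ref{sec:fan}, and put
$\sigma_p = \pos(\Lambda_p)$. The sets $U_{\sigma_p}$ cover $M_\Delta$
by (c), and the sets $V_p$ cover $M$ by Lemma~\ref{lemm:cover}.
By (b) and \eqref{eq:coordinates}, the biholomorphism
$$ G \to \calO, \qquad g \mapsto g \cdot q, $$
extends, for each $p \in F$, to a biholomorphism
$\varphi_p \colon U_{\sigma_p} \to V_p$.

Both manifolds are Hausdorff, $G$ is dense in $M_\Delta$, and $\calO$ is
dense in $M$. So the maps $\varphi_p$ agree on the overlaps of their
domains, and so do their inverses. We obtain holomorphic maps
$M_\Delta \to M$ and $M \to M_\Delta$. They are mutually inverse and
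$G$-equivariant on the dense subsets $G$ and $\calO$, hence everywhere.
In particular, $M$ is $T$-equivariantly biholomorphic to $M_\Delta$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{andrist}
R.~B. Andrist,
\emph{On the connectedness of the boundary of $q$-complete domains},
arXiv:2407.11897.

\bibitem{borel}
A.~Borel,
\emph{Les bouts des espaces homog\`enes de groupes de Lie},
Ann. of Math. (2) \textbf{58} (1953), 443--457.

\bibitem{cox}
D.~A. Cox, J.~B. Little, and H.~K. Schenck,
\emph{Toric Varieties},
Graduate Studies in Mathematics, vol.~124, Amer. Math. Soc., 2011.

\bibitem{gunning-rossi}
R.~C. Gunning and H.~Rossi,
\emph{Analytic Functions of Several Complex Variables},
Prentice-Hall, 1965.

\bibitem{huckleberry-snow}
A.~T. Huckleberry and D.~M. Snow,
\emph{Almost-homogeneous K\"ahler manifolds with hypersurface orbits},
Osaka J. Math. \textbf{19} (1982), 763--786.

\bibitem{ishida}
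H.~Ishida,
\emph{Complex manifolds with maximal torus actions},
J. Reine Angew. Math. \textbf{751} (2019), 121--184; arXiv:1302.0633.

\bibitem{ishida-karshon}
H.~Ishida and Y.~Karshon,
\emph{Completely integrable torus actions on complex manifolds with
fixed points},
Math. Res. Lett. \textbf{19} (2012), 1283--1295; arXiv:1203.0789.

\bibitem{ishida-masuda}
H.~Ishida and M.~Masuda,
\emph{Todd genera of complex torus manifolds},
Algebr. Geom. Topol. \textbf{12} (2012), 1777--1788; arXiv:1203.3129.

\end{thebibliography}

\end{document}
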